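\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teoa}{Theorem}
\renewcommand{\theteoa}{\Alph{teoa}}
\newtheorem{lem}{Lemma}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{nota}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Finite invariant graphs for typical continuous piecewise affine maps with collapsing regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cima, Gasull, Ma\~nosa and Ma\~nosas showed, case by case, that every orbit of the map $(|x|-y+a,\,x-|y|+b)$ ends in a finite graph. They asked what makes the graph finite, and whether the same happens for other maps with a region of rank one. We answer this for typical continuous piecewise affine maps in any dimension. Let $\Lambda$ be the set of points that never enter the collapsing region. If the pressure dimension of $\Lambda$ is less than one, then typically all other orbits in a trapping region end in a finite invariant polyhedron of lower dimension. The threshold one is sharp. If the map does not fold and expands on $\Lambda$, then, outside a set of parameters of Hausdorff dimension zero, $\Lambda$ is finite and every orbit is captured. In the plane, finitely many $\omega$-limit sets then account for Lebesgue almost every point. Exceptional parameters cannot be dispensed with: there is a map for which $\Lambda$ is one point and no finite graph captures all orbits.
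\end{abstract}

\section{Introduction and main results}

This paper deals with continuous piecewise affine maps whose linear part is singular on some of the pieces. A model is the family
\begin{equation}\label{e:F}
F_{a,b}(x,y)=(|x|-y+a,\;x-|y|+b),
\end{equation}
which has rank one on the first and third quadrants. Cima, Gasull, Ma\~nosa and Ma\~nosas \cite{CGMM1} proved that, for $a<0$, every orbit of $F_{a,b}$ enters a compact invariant graph with finitely many edges. They obtained the graphs by direct iteration, and 37 different ones appear.

Their last section raises two problems. The first is to explain why the number of edges is finite, and to decide whether this extends to other maps, for instance those in which all orbits but finitely many visit a region of rank one. The second is whether Lebesgue almost every point of the plane has one of finitely many (in their case, three) $\omega$-limit sets. Partial results on the second problem are in \cite{CGMM2}.

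Singular pieces also arise at grazing-sliding bifurcations. For the corresponding two-piece normal form, attractors made of finitely many segments were described by Kowalczyk \cite{Ko} and by Szalai and Osinga \cite{SO}; see also Simpson \cite{Si1,Si2}. As far as we know, all previous results concern particular families. Here we treat arbitrary maps, for typical values of the parameters.

We call $f:\R^d\to\R^d$ \emph{piecewise affine} if it is continuous and $\R^d$ is a finite union of closed convex polyhedra $P_i$, with nonempty and pairwise disjoint interiors, on each of which $f$ agrees with an affine map $\varphi_i(x)=A_ix+b_i$. The \emph{cell} $P_i$ is \emph{regular} if $\det A_i\neq0$, and \emph{collapsing} otherwise. Let $D$ be the union of the collapsing cells.

A \emph{trap} is a compact polyhedron $K$, that is, a finite union of polytopes, with $f(K)\subset\inte K$. Once a trap is fixed, we put
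$$
\Lambda=\{x\in K: f^n(x)\notin\inte D\text{ for all }n\ge0\},\qquad \Gamma=\bigcup_{n\ge1}f^n(D\cap K).
$$
The set $\Gamma$ is forward invariant, and every orbit starting in $K\setminus\Lambda$ enters it. In general $\Gamma$ is only a countable union of polytopes of dimension less than $d$. We say that $f$ is \emph{tame} if $\Gamma$ is a compact polyhedron disjoint from $\Lambda$. For $d=2$ this makes $\Gamma$ a finite graph with straight edges, possibly with isolated points.

We measure the size of $\Lambda$ as follows. A word $u=u_0\dots u_{n-1}$ in the indices of the regular cells is \emph{admissible} if some $x\in\Lambda$ satisfies $f^j(x)\in P_{u_j}$ for $0\le j<n$. Write $A_u=A_{u_{n-1}}\cdots A_{u_0}$, and set
$$
Z_n(s)=\sum_{u\text{ admissible},\ |u|=n}\|A_u^{-1}\|^s,\qquad
\delta(f)=\inf\{s>0: Z_n(s)<1\text{ for some }n\},
$$
with the Euclidean operator norm and $\inf\emptyset=\infty$. This \emph{pressure dimension} bounds $\dim_H\Lambda$ from above. It is finite if $\|A_i^{-1}\|<1$ for all regular cells.

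In the next three theorems, $f$ is any piecewise affine map of $\R^d$, $K$ is any compact polyhedron, $v\in\R^d$, and
\begin{equation}\label{e:ft}
f_t=t\,f+v,\qquad T=\{t>0: K\text{ is a trap of }f_t\}.
\end{equation}

\begin{teoa}\label{t:A}
For every $v$ outside a finite union of hyperplanes and every $s_0\in[0,1)$, the set
$$\{t\in T:\ \delta(f_t)\le s_0\text{ and }f_t\text{ is not tame}\}$$
has Hausdorff dimension at most $s_0$. In particular, for almost every $t\in T$, if $\delta(f_t)<1$ then $f_t$ is tame.

On the set of those $t$ for which all the regular matrices $tA_i$ are similarities of ratio greater than one, the same holds with $\dim_H\Lambda(f_t)$ in place of $\delta(f_t)$.
\end{teoa}

Tameness is an open condition and $\delta$ is upper semicontinuous. Hence, for given cells, collapsing cells and trap, the tame maps are open and dense among the maps with $\delta<1$.

Theorem~\ref{t:A} does not yet say why $\Lambda$ should be small. The reason is topological. We say that $f$ \emph{does not fold} if every point in the interior of a regular cell is the only preimage of its image. This holds for \eqref{e:F}, and for every piecewise affine map that is a locally uniform limit of homeomorphisms.

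\begin{teoa}\label{t:B}
Assume that $f$ does not fold, and take $v$ outside a finite union of hyperplanes. For all $t\in T$ with $\delta(f_t)<\infty$, except for a set of Hausdorff dimension zero, $f_t$ is tame and $\Lambda(f_t)$ is a finite union of repelling periodic orbits. Hence every orbit in $K$ enters the invariant compact polyhedron $\Gamma\cup\Lambda$, whose dimension is less than $d$.
\end{teoa}

So the picture found in \cite{CGMM1} is the typical one for all maps that do not fold and whose invertible pieces expand. Neither the number of cells nor the rate of expansion plays a role.

In the plane, tameness also limits the number of attractors.

\begin{teoa}\label{t:C}
Let $d=2$. For all $t\in T$ outside a countable set the following holds. If $f_t$ is tame and $\delta(f_t)<2$, then there are finitely many compact sets such that the $\omega$-limit set of Lebesgue almost every point of $K$ is one of them. In particular, $K$ contains only finitely many attracting periodic orbits.
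\end{teoa}

The method is not restricted to families of the form \eqref{e:ft}. As an application, consider the maps
\begin{equation}\label{e:G}
G_{c,a,b}(x,y)=(|x|-cy+a,\;x-c|y|+b),
\end{equation}
which are of Grove--Ladas type \cite{GL} and reduce to \eqref{e:F} for $c=1$.

\begin{teoa}\label{t:D}
For all $(c,a,b)\in(1/\sqrt2,\,3/2)\times\R^2$ outside a set of Hausdorff dimension at most $2$, every orbit of $G_{c,a,b}$ enters one compact invariant graph with finitely many edges. Moreover, Lebesgue almost every point of the plane has one of finitely many $\omega$-limit sets.
\end{teoa}

This does not contain the results of \cite{CGMM1}, which cover every point of the single slice $c=1$.

Our last theorem shows that neither the exceptional parameters nor the threshold can be removed from Theorem~\ref{t:A}. Its first part also shows that finiteness of $\Lambda$, the hypothesis suggested in \cite[Section 6]{CGMM1}, is not enough by itself.

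\begin{teoa}\label{t:E}
\begin{enumerate}
\item[(a)] There is a piecewise affine map of the plane, with integer coefficients and bounded image, such that every point but the origin enters $\inte D$, and no finite invariant graph is entered by all orbits.
\item[(b)] For every $\varepsilon>0$ there is a piecewise affine map $f$ of the plane with a trap $K$, whose regular pieces are expanding similarities, with the following property. For almost every $(t,v)$ near $(1,0)$ we have $\delta(tf+v)<1+\varepsilon$, and no finite invariant graph is entered by all the orbits of $tf+v$ that start in $D\cap K$.
\end{enumerate}
\end{teoa}

Several ideas in the proofs have earlier sources. That a hyperbolic set of dimension less than one is avoided for most parameters is the principle behind the theorem of Palis and Takens \cite{PT}. The sums $Z_n$ are those of Falconer \cite{Fa}. We need no transversality assumption because we pass to higher derivatives, in the spirit of the finite order transversality of Hochman \cite{Ho}. When the regular pieces expand and there are no folds, their inverses form a piecewise contraction. The finiteness of $\Lambda$ in Theorem~\ref{t:B} is therefore a counterpart of the generic periodicity theorems of \cite{BD,NPR,JL}, although we do not use them. Theorem~\ref{t:C} uses a theorem of Brand\~ao, Palis and Pinheiro \cite{BPP}.

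Section~\ref{s:prelim} collects preliminary results. Theorems~\ref{t:A} and~\ref{t:B} are proved in Sections~\ref{s:A} and~\ref{s:B}, Theorems~\ref{t:C} and~\ref{t:D} in Section~\ref{s:plane}, and Theorem~\ref{t:E} in Section~\ref{s:E}.

\section{Preliminary results}\label{s:prelim}

\subsection{Itineraries}

The set $\inte D$ is the complement of the union of the regular cells. Hence $\Lambda$ is compact and $f(\Lambda)\subset\Lambda$. We denote by $\Sigma$ the union of the hyperplanes that contain the facets of the cells. A point outside $\Sigma$ lies in exactly one cell, and in its interior. For a finite word $u$ we write $\varphi_u=\varphi_{u_{n-1}}\circ\dots\circ\varphi_{u_0}$.

Let $X$ be the set of infinite words $w$ in the regular indices for which some $x\in\Lambda$ satisfies $f^j(x)\in P_{w_j}$ for all $j\ge0$. It is compact and forward invariant under the shift $\sigma$, and its prefixes are the admissible words.

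If $Z_N(s)<1$, then $\|A_u^{-1}\|<1$ for all admissible words of length $N$, and so $Z_N(s')<1$ for all $s'>s$.

We call an infinite word $w$ in the regular indices \emph{expanding} if $\|A_{w_0\dots w_{n-1}}^{-1}\|\le C\theta^n$ for some $C$, some $\theta<1$ and all $n$. For such a word, admissible or not, we define
\begin{equation}\label{e:xw}
x_w=\lim_{n\to\infty}\varphi_{w_0\dots w_{n-1}}^{-1}(0)=-\sum_{n\ge0}A_{w_0\dots w_n}^{-1}\,b_{w_n}.
\end{equation}
If a point $x$ has a bounded orbit with expanding itinerary $w$, then $x=x_w$, because
$$x=\varphi_{w_0\dots w_{n-1}}^{-1}(0)+A_{w_0\dots w_{n-1}}^{-1}f^n(x).$$
Thus, when $\delta(f)<\infty$, the map $w\mapsto x_w$ is continuous from $X$ onto $\Lambda$, and $f(x_w)=x_{\sigma w}$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item[(i)] $\dim_H\Lambda\le\delta(f)$.
\item[(ii)] Let $f_p$ depend continuously on $p$, with the same cells, regular cells and trap. Given $p_0$ and $N$, for $p$ near $p_0$ every admissible word of length $N$ of $f_p$ is admissible for $f_{p_0}$. Consequently $\delta(f_p)$ is upper semicontinuous.
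\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $Z_N(s)<1$. The sets $\varphi_u^{-1}(K)$, with $u$ a concatenation of $n$ admissible words of length $N$, cover $\Lambda$. The sum of the $s$-th powers of their diameters is at most $(\operatorname{diam}K)^sZ_N(s)^n$, which tends to zero.

(ii) The cells are closed and $K$ is compact. Hence, if $p_j\to p_0$ and $x_j\in\Lambda(f_{p_j})$ follows the word $u$, any accumulation point of the $x_j$ lies in $\Lambda(f_{p_0})$ and follows $u$.
\end{proof}

\subsection{A criterion for tameness}

\begin{lem}\label{l:tame}
The map $f$ is tame if and only if $f(D\cap K)\cap\Lambda=\emptyset$. In a family as in Lemma~\ref{l:basic}(ii), this is an open condition.
\end{lem}

\begin{proof}
Put $C=f(D\cap K)$. The condition is necessary because $C\subset\Gamma$.

Assume that it holds. The open sets $f^{-n}(\inte D)$ cover the compact set $C$, so those with $n<N$ cover it for some $N$. Thus every $y\in C$ returns to $C$ at some time in $\{1,\dots,N\}$, and $f^N(C)\subset\bigcup_{j<N}f^j(C)$. It follows that $\Gamma=\bigcup_{j<N}f^j(C)$, which is a compact polyhedron. Every orbit starting in $C$ visits $\inte D$ infinitely often, so $\Gamma\cap\Lambda=\emptyset$.

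Openness follows from the limit argument in Lemma~\ref{l:basic}(ii).
\end{proof}

\subsection{Analytic families and walls}

An \emph{analytic family} is a family $(f_p)_{p\in\Omega}$, with $\Omega\subset\R^k$ open, that has the same cells, regular cells and trap for all $p$, and whose coefficients are real analytic in $p$.

A \emph{wall} is a function $\ell_p(x)$ that is affine in $x$ and has real analytic coefficients in $p$. The hyperplanes of $\Sigma$ are the zero sets of walls independent of $p$, the \emph{walls of the partition}.

A wall is \emph{persistent} if there are a ball $U\subset\Omega$ and an infinite word $w$, expanding uniformly for $p\in U$, such that $\ell_p(x_w(p))=0$ for all $p\in U$.

\begin{lem}\label{l:walls}
Consider the family \eqref{e:ft}. For $v$ outside a finite union of hyperplanes, the walls of the partition are not persistent, and the image of each collapsing cell lies in the zero set of a wall that is not persistent.
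\end{lem}

\begin{proof}
Put $o_i=-A_i^{-1}b_i$ for each regular cell. By \eqref{e:xw}, $x_w(t)$ is a power series in $1/t$,
$$x_w(t)=o_{w_0}+t^{-1}A_{w_0}^{-1}(o_{w_1}-v)+O(t^{-2}).$$
If $w$ is expanding on an interval, the series converges there and for all larger $t$. So a persistent wall forces all the coefficients of the corresponding series to vanish.

For a wall $\langle e,x\rangle-\gamma$ of the partition, the coefficient of $t^{-1}$ is $\langle e,A_{w_0}^{-1}(o_{w_1}-v)\rangle$.

If $P_i$ is collapsing, then $f(P_i)$ lies in a hyperplane $\langle e,x\rangle=\gamma$. Hence the wall $\langle e,x-v\rangle-t\gamma$ vanishes on $f_t(P_i)$. For this wall the coefficient of $t^0$ is $\langle e,o_{w_0}-v\rangle$.

These coefficients form a finite list of nonconstant affine functions of $v$. It suffices to take $v$ outside their zero sets.
\end{proof}

\subsection{Interval maps}

We will use the following consequence of the main theorem of \cite{BPP}. That theorem is proved for all piecewise $C^2$ non-flat maps of the interval, continuous or not.

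\begin{teo}[Brand\~ao, Palis and Pinheiro]\label{t:B2}
Let $g$ be a map of a compact interval which, outside a finite set, is locally affine with nonzero slope. Then there are finitely many compact sets such that, for Lebesgue almost every $x$, the set $\omega_g(x)$ is either finite or one of them.
\end{teo}

\section{The case $\delta<1$. Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Contacts with a wall}

The next result is the main step.

\begin{propo}\label{p:contact}
Let $(f_p)_{p\in\Omega}$ be an analytic family with $k$ parameters, let $\ell$ be a wall that is not persistent, and let $s_0\ge0$. Then
$$\dim_H\{p\in\Omega:\ \delta(f_p)\le s_0\text{ and }\ell_p(x)=0\text{ for some }x\in\Lambda(f_p)\}\le k-1+s_0 .$$
\end{propo}

\begin{proof}
Fix $s>s_0$ and $p_0$ with $\delta(f_{p_0})\le s_0$. By a countable covering, it suffices to find a neighborhood $U$ of $p_0$ such that
$$E=\{p\in U:\ \ell_p\text{ vanishes somewhere on }\Lambda(f_p)\}$$
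has dimension at most $k-1+s$.

\smallskip
\emph{Step 1: a family of holomorphic functions.}
Choose $N$ with $Z_N(s)<1$ for $f_{p_0}$, and let $W$ be the set of its admissible words of length $N$. By continuity and Lemma~\ref{l:basic}(ii), there are a complex polydisc $B$ centered at $p_0$ and numbers $\theta_u\in(0,1)$, $u\in W$, with the following properties:
\begin{itemize}
\item the coefficients of $f_p$ and $\ell_p$, and the inverses of the regular matrices, are holomorphic and bounded on $B$;
\item $\|A_u(p)^{-1}\|\le\theta_u$ on $B$, and $\sum_{u\in W}\theta_u^s<1$;
\item for real $p\in B$, the set $W$ contains all admissible words of length $N$ of $f_p$.
\end{itemize}
For a concatenation $\mathbf u=u^1\dots u^n$ of words of $W$, put $\theta_{\mathbf u}=\theta_{u^1}\cdots\theta_{u^n}$.

For $w\in W^{\N}$ the series \eqref{e:xw} converges uniformly on $B$. So the functions $h_w(p)=\ell_p(x_w(p))$ are holomorphic and uniformly bounded. If $w$ and $w'$ both begin with $\mathbf u$, then
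$$x_w-x_{w'}=A_{\mathbf u}^{-1}(x_{\sigma^{nN}w}-x_{\sigma^{nN}w'}),$$
and hence $|h_w-h_{w'}|\le C\theta_{\mathbf u}$ on $B$.

Let $U\subset B$ be a closed real cube centered at $p_0$. Cauchy's estimates give, for every multi-index $\alpha$ and all such $w,w'$,
\begin{equation}\label{e:cauchy}
\|\partial^\alpha h_w\|_{C^2(U)}\le C_\alpha,\qquad
\|\partial^\alpha h_w-\partial^\alpha h_{w'}\|_{C^1(U)}\le C_\alpha\theta_{\mathbf u}.
\end{equation}

\emph{Step 2: reduction to simple zeros.}
If $p\in E$, then $h_w(p)=0$ for some $w\in W^\N$. As $\ell$ is not persistent, $h_w$ is not identically zero. Taking a nonvanishing derivative of least order at $p$, we find $\alpha$ and $j$ with $\partial^\alpha h_w(p)=0$ and $\partial_j\partial^\alpha h_w(p)\neq0$. Thus $E$ is contained in the countable union, over $\alpha$, $j$ and $m\in\N$, of the sets
$$E_{\alpha,j,m}=\{p\in U:\ \partial^\alpha h_w(p)=0\text{ and }|\partial_j\partial^\alpha h_w(p)|\ge1/m\text{ for some }w\in W^\N\}.$$
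Fix $\alpha,j,m$. From now on constants may depend on them, but not on the words.

\smallskip
\emph{Step 3: covering.}
For each $\mathbf u\in W^n$ choose one $w\in W^\N$ that begins with $\mathbf u$, and put $g_{\mathbf u}=\partial^\alpha h_w$. By \eqref{e:cauchy}, for large $n$ the set $E_{\alpha,j,m}$ is covered by the sets
$$S_{\mathbf u}=\{p\in U:\ |g_{\mathbf u}(p)|\le C\theta_{\mathbf u},\ |\partial_jg_{\mathbf u}(p)|\ge1/(2m)\},\qquad \mathbf u\in W^n.$$

Divide $U$ into a fixed number of cubes on which every $\partial_jg_{\mathbf u}$ varies by less than $1/(4m)$. On a cube that meets $S_{\mathbf u}$ we have $|\partial_jg_{\mathbf u}|\ge1/(4m)$ and $|\nabla g_{\mathbf u}|\le C$. Cut such a cube into $O(\theta_{\mathbf u}^{1-k})$ columns of width at most $\theta_{\mathbf u}$, parallel to the $j$-th axis. Two points $p,p'$ of $S_{\mathbf u}$ in the same column satisfy
$$\frac{|p_j-p'_j|}{4m}\le|g_{\mathbf u}(p)-g_{\mathbf u}(p')|+C\theta_{\mathbf u}=O(\theta_{\mathbf u}).$$
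So $S_{\mathbf u}$ is covered by $O(\theta_{\mathbf u}^{1-k})$ sets of diameter $O(\theta_{\mathbf u})$.

For the resulting cover of $E_{\alpha,j,m}$, the sum of the $(k-1+s)$-th powers of the diameters is at most
$$C\sum_{\mathbf u\in W^n}\theta_{\mathbf u}^s=C\Big(\sum_{u\in W}\theta_u^s\Big)^n,$$
which tends to zero. Hence $\dim_HE_{\alpha,j,m}\le k-1+s$.
\end{proof}

\subsection{Periodic contacts and the dimension of $\Lambda$}

We say that $f$ has a \emph{periodic contact} if there is a finite word $u$ in the regular indices, admissible or not, such that $\|A_u^{-1}\|<1$ and the fixed point of $\varphi_u$ lies in $\Sigma$.

\begin{lem}\label{l:periodic}
\begin{enumerate}
\item[(i)] In an analytic family for which no wall of the partition is persistent, the parameters with a periodic contact form a set of Hausdorff dimension at most $k-1$.
\item[(ii)] If $\delta(f)<\infty$ and $f$ has no periodic contact, then $\mu\{w:x_w\in\Sigma\}=0$ for every $\sigma$-invariant probability measure $\mu$ on $X$.
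\end{enumerate}
\end{lem}

\begin{proof}
(i) The fixed point of $\varphi_u$ is $x_{uuu\dots}$. So the set in question lies in countably many zero sets of analytic functions, none of which vanishes on a ball.

(ii) Choose $N$ such that $\|A_u^{-1}\|<1$ for all admissible words of length $N$. Suppose the claim fails. Among the affine subspaces $L\subset\Sigma$ with $\mu\{w:x_w\in L\}>0$, take one of least dimension.

By Poincar\'e recurrence for $\sigma^N$, there is a positive multiple $n$ of $N$ such that $\{w: x_w\in L,\ x_{\sigma^nw}\in L\}$ has positive measure. Splitting this set according to the first $n$ letters, we get an admissible word $u$ of length $n$ with
$$\mu\{w:x_w\in L\cap\varphi_u^{-1}(L)\}>0.$$
By minimality, $\varphi_u^{-1}(L)=L$. Since $\varphi_u^{-1}$ is a contraction, its fixed point lies in $L\subset\Sigma$. This is a periodic contact.
\end{proof}

\begin{lem}\label{l:conformal}
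If every regular $A_i$ is a similarity of ratio $\lambda_i>1$ and $f$ has no periodic contact, then $\dim_H\Lambda=\delta(f)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:basic}(i) we may assume $\delta=\delta(f)>0$ and prove only that $\dim_H\Lambda\ge\delta$. The limit of $\frac1n\log Z_n(s)$ is the topological pressure of $-s\log\lambda_{w_0}$ on $X$, and $\delta$ is its zero. So there is an ergodic measure $\mu$ with entropy $h=\delta\chi$, where $\chi=\int\log\lambda_{w_0}\,d\mu$; see \cite[Chapter 9]{Wa}.

Fix $\varepsilon>0$. By Lemma~\ref{l:periodic}(ii) there is $\rho>0$ with $\mu\{w:\operatorname{dist}(x_w,\Sigma)\le\rho\}<\varepsilon$. Call $j$ a \emph{close time} of $w$ if $\operatorname{dist}(x_{\sigma^jw},\Sigma)\le\rho$. By the theorems of Birkhoff and Shannon--McMillan--Breiman, there are a set $Y$ of positive measure and $n_0$ such that, for $w\in Y$ and $n\ge n_0$,
$$\mu[w_0\dots w_{n-1}]\le e^{-n(h-\varepsilon)},\qquad \lambda_{w_0}\cdots\lambda_{w_{n-1}}\le e^{n(\chi+\varepsilon)},$$
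and $w$ has at most $\varepsilon n$ close times below $n$.

Let $M\ge1$ bound both the number of cells and the Lipschitz constant of $f$. Put $r_n=\rho\,e^{-n(\chi+\varepsilon)}M^{-\varepsilon n}$, and take $w,w'\in Y$ with $|x_w-x_{w'}|\le r_n$. We claim that the two orbits stay within distance $\rho$ up to time $n$. Indeed, as long as they do, at each time $j$ that is not close for $w$ we have $w'_j=w_j$, and the distance is multiplied by $\lambda_{w_j}$. At the other times it is multiplied by at most $M$. The claim follows by induction.

Hence the first $n$ letters of $w'$ can differ from those of $w$ only at the close times of $w$. So the image of $\mu|_Y$ under $w\mapsto x_w$ gives mass at most $M^{\varepsilon n}e^{-n(h-\varepsilon)}$ to each set of diameter at most $r_n$. The mass distribution principle gives
$$\dim_H\Lambda\ge\frac{h-\varepsilon-\varepsilon\log M}{\chi+\varepsilon+\varepsilon\log M},$$
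and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
The set $T$ is open and $(f_t)_{t\in T}$ is an analytic family with $k=1$. Take $v$ as in Lemma~\ref{l:walls}. If $f_t$ is not tame, then by Lemma~\ref{l:tame} the set $\Lambda(f_t)$ meets the image of a collapsing cell. So one of finitely many non-persistent walls vanishes somewhere on $\Lambda(f_t)$, and Proposition~\ref{p:contact} gives the bound $s_0$.

Letting $s_0$ increase to $1$ along a sequence gives the statement for almost every $t$. The last assertion follows from Lemmas~\ref{l:periodic}(i) and~\ref{l:conformal}, because $\delta(f_t)=\dim_H\Lambda(f_t)$ outside a set of dimension zero.
\end{proof}

\section{Maps without folds. Proof of Theorem \ref{t:B}}\label{s:B}

\begin{nota}
\rm A piecewise affine map $f$ that is a locally uniform limit of homeomorphisms does not fold. Indeed, suppose that $x$ is interior to a regular cell and $f(x')=f(x)$ with $x'\ne x$. Take a small closed ball $B$ around $x$ that does not contain $x'$. By a degree argument, every continuous map close to $f$ on $B$ maps $B$ over a fixed neighborhood of $f(x)$. If it is also close to $f$ at $x'$, it is not injective.
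\end{nota}

\begin{lem}\label{l:zero}
If $f$ does not fold, has no periodic contact and $\delta(f)<\infty$, then $\delta(f)=0$.
\end{lem}

\begin{proof}
We may assume $X\neq\emptyset$. Let $\mu$ be an invariant probability measure on $X$. By Lemma~\ref{l:periodic}(ii), $x_w\in\inte P_{w_0}$ for $\mu$-almost every $w$. As $f$ does not fold, the sets $f(\inte P_i)$, with $P_i$ regular, are pairwise disjoint. So almost surely $w_0$ is the unique regular index $i$ with $x_{\sigma w}\in f(\inte P_i)$.

Thus $w_0$ is almost surely a function of $w_1w_2\dots$, and
$$h_\mu(\sigma)=H_\mu(w_0\mid w_1,w_2,\dots)=0.$$
By the variational principle, $X$ has zero topological entropy. That is, the number of admissible words of length $n$ grows subexponentially. Since $\delta(f)<\infty$, the norms $\|A_u^{-1}\|$ of these words decay exponentially and uniformly. Hence $Z_n(s)\to0$ for every $s>0$.
\end{proof}

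\begin{lem}\label{l:finite}
If $f$ does not fold, $\delta(f)<\infty$ and $\Lambda\cap\Sigma=\emptyset$, then $\Lambda$ is a finite union of repelling periodic orbits and $f$ is tame.
\end{lem}

\begin{proof}
Each point of $\Lambda$ is interior to a regular cell. So it has a unique itinerary, and it is the only preimage of its image. In particular $\sigma$ is injective on $X$.

By compactness there is $m$ such that two words of $X$ that agree in positions $1,\dots,m$ also agree in position $0$. Hence every admissible word is determined by its length and its last $m$ letters. The number of admissible words of length $n$ is therefore bounded, and $X$ is finite.

So $\Lambda$ is finite, and $f$, being injective on it, permutes it. These periodic orbits are repelling because $\delta(f)<\infty$. Finally, each point of $\Lambda$ is the image of a point of $\Lambda$, and so has no other preimage. In particular it is not in $f(D)$, and Lemma~\ref{l:tame} applies.
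\end{proof}

\begin{propo}\label{p:nofold}
Let $(f_p)_{p\in\Omega}$ be an analytic family with $k$ parameters of maps that do not fold, and assume that no wall of the partition is persistent. For all $p$ with $\delta(f_p)<\infty$, outside a set of Hausdorff dimension at most $k-1$, the map $f_p$ is tame and $\Lambda(f_p)$ is a finite union of repelling periodic orbits.
\end{propo}

\begin{proof}
Discard the parameters with a periodic contact, using Lemma~\ref{l:periodic}(i). For the remaining ones $\delta(f_p)=0$, by Lemma~\ref{l:zero}. Now apply Proposition~\ref{p:contact}, with $s_0=0$, to the walls of the partition. After discarding another set of dimension at most $k-1$, we have $\Lambda(f_p)\cap\Sigma=\emptyset$. Lemma~\ref{l:finite} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
If $f$ does not fold, neither does $tf+v$. Apply Lemma~\ref{l:walls} and Proposition~\ref{p:nofold} with $k=1$.
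\end{proof}

\section{The case $d=2$. Proofs of Theorems \ref{t:C} and \ref{t:D}}\label{s:plane}

\subsection{The $\omega$-limit sets and proof of Theorem \ref{t:C}}

\begin{propo}\label{p:omega}
Let $d=2$ and let $f$ be tame. Assume that no product $A_u$ containing a collapsing index has trace $1$. Then there are a finite family $\mathcal L$ of compact sets and a set $Z\subset\Gamma$ of zero length such that $\omega(z)\in\mathcal L$ for all $z\in\Gamma\setminus Z$.
\end{propo}

\begin{proof}
Write $\Gamma$ as a finite graph whose edges are segments, each contained in a cell, and which meet only at vertices. Isolated points count as vertices. Following \cite{CGMM1}, call an edge a \emph{plateau} if $f$ is constant on it. Let $\mathcal L_0$ be the family of the $\omega$-limit sets of the vertices. Every orbit that meets a vertex or a plateau has its $\omega$-limit set in $\mathcal L_0$.

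\smallskip
\emph{Infinite $\omega$-limit sets.}
Place isometric copies of the edges, pairwise disjoint, in a compact interval, and let $q$ map the copies back onto the edges. On the copies of the edges that are not plateaus, the relation $q\circ g=f\circ q$ defines, outside a finite set, a locally affine map $g$ with nonzero slopes. Extend $g$ to the rest of the interval in any way that keeps this property.

If the orbit of $q(x)$ avoids vertices and plateaus, then $\omega_f(q(x))=q(\omega_g(x))$. By Theorem~\ref{t:B2} there is a finite family $\mathcal L\supset\mathcal L_0$ such that, for almost every $z\in\Gamma$, the set $\omega(z)$ is either finite or in $\mathcal L$.

\smallskip
\emph{Finite $\omega$-limit sets.}
A finite $\omega$-limit set is a periodic orbit. Since $\Gamma\cap\Lambda=\emptyset$, every periodic orbit in $\Gamma$ visits $\inte D$. If some $f^n$ fixed a segment of $\Gamma$ pointwise, a singular product $A_u$ would have the eigenvalue $1$, and hence trace $1$. This is excluded. So $\Gamma$ contains only countably many periodic orbits. It remains to show that a periodic orbit $O\notin\mathcal L_0$ is the $\omega$-limit set of only countably many points of $\Gamma$.

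Such an orbit avoids vertices and plateaus. Let $n$ be its period. Near a point $z\in O$ the map $f^n|_\Gamma$ is affine with some slope $m$, and $m\neq\pm1$ by the previous paragraph.

Suppose $|m|<1$. The basin of $O$ in $\Gamma$ is relatively open and contains no vertex, because $O\notin\mathcal L_0$. So its components are open intervals inside edges, and $f$ maps each component into another. Then $f^n$ is affine, with slope $m$, on the closure of the component that contains $z$. The endpoints of this component are therefore in the basin, which is absurd.

Hence $|m|>1$, and every orbit in $\Gamma$ that converges to $O$ lands on $O$. Such an orbit avoids the plateaus, and $f$ is injective on each of the other edges. So there are only countably many such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:C}]
For a word $u$ of length $n$, the product of the corresponding matrices of $f_t$ has trace $t^n\operatorname{tr}A_u$. This differs from $1$ for all words, except for countably many $t$. So Proposition~\ref{p:omega} applies to $f_t$. Enlarging $\mathcal L$, we may assume that $Z$ does not contain the image of any cell of rank zero.

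By Lemma~\ref{l:basic}(i), $\Lambda$ has zero area. Let $x\in K\setminus\Lambda$ satisfy $\omega(x)\notin\mathcal L$, and let $n$ be the first time at which $f_t^n(x)\in D$. Then $f_t^n(x)\in D\cap f_t^{-1}(Z)$. This set has zero area, because it meets only cells of rank one and $Z$ has zero length. Before time $n$ the orbit follows invertible affine maps, so $x$ lies in one of countably many affine preimages of this null set.

Finally, an attracting periodic orbit in $K$ has a basin of positive area in $K$, so it belongs to $\mathcal L$.
\end{proof}

\subsection{Proof of Theorem \ref{t:D}}

Write $G=G_{c,a,b}$, and take the four closed quadrants $Q_1,\dots,Q_4$ as cells. The cells $Q_1$ and $Q_3$ have rank one. On $Q_2$ and $Q_4$ the linear part is $\operatorname{diag}(1,c)$ followed by a similarity of ratio $\sqrt2$. Its inverse has norm $\max(1,1/c)/\sqrt2<1$, so $\delta<\infty$ for every trap.

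\medskip
\emph{There are no folds.}
If $G(x,y)=(a+\xi,b+\xi')$, then
\begin{equation}\label{e:pm}
\xi+\xi'=2(x^+-c\,y^+),\qquad \xi-\xi'=2(x^-+c\,y^-),
\end{equation}
where $x^\pm=\max(\pm x,0)$. So $Q_1$ is mapped into the line $\xi=\xi'$, and $Q_3$ into the line $\xi=-\xi'$. The interiors of $Q_2$ and $Q_4$ are mapped injectively onto two different components of the complement of these lines.

\medskip
\emph{There is a global trap.}
Let $H=G_{c,0,0}$, which is positively homogeneous. By \eqref{e:pm},
$$H(Q_2)\subset Q_3\cup Q_4,\qquad H(Q_3)\subset Q_4,\qquad H(Q_4)\subset Q_4\cup Q_1.$$
The matrix on $Q_4$ has nonreal eigenvalues, because $(1+c)^2<8c$. Hence every orbit of $H$ reaches $Q_1$, and then the line $\R(1,1)$.

For $c\le1$ we have
$$H(1,1)=(1-c)(1,1),\qquad H^3(-1,-1)=(1+c)(1+c^2)(1,1).$$
For $1<c<3/2$ the orbit of $(1,1)$ follows the quadrants $Q_1,Q_3,Q_4,Q_4,Q_1$, and
$$H(1,1)=(c-1)(-1,-1),\qquad H^5(1,1)=(c-1)^3(c+1)^2(1,1),$$
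where $(c-1)^3(c+1)^2<25/32$. In both cases all orbits of $H$ tend to $0$. By homogeneity and compactness there is $n$ with $|H^n(z)|_\infty\le|z|_\infty/2$ for all $z$.

The function $V(z)=\max_{0\le j<n}2^{j/n}|H^j(z)|_\infty$ is piecewise linear, and satisfies $V\ge|\cdot|_\infty$ and $V\circ H\le2^{-1/n}V$. As $V$ is Lipschitz, there are $\rho<1$ and $C$ such that $V\circ G\le\rho V+C$ for all parameters near a given $(c,a,b)$. For large $R$, the polygon $K=\{V\le R\}$ is then a common trap for these parameters, and every orbit in the plane enters it. We cover the parameter set by countably many balls, each with such a trap.

\medskip
\emph{The axes are not persistent.}
Let $w$ be any infinite word in the two regular cells. Put $\epsilon_n=1$ if $w_n$ is $Q_4$, and $\epsilon_n=-1$ if it is $Q_2$. Write $x_{\sigma^nw}=(x_n,y_n)$, $\eta_n=cy_n$ and $\tau=1/c$. Then $(x_n,\eta_n)$ is a bounded solution of
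$$2x_n=\epsilon_n(x_{n+1}-a)+(\tau\eta_{n+1}-b),\qquad
2\eta_n=\epsilon_n(\tau\eta_{n+1}-b)-(x_{n+1}-a).$$
This backward recursion contracts by the factor $\max(1,|\tau|)/\sqrt2$. So for complex $|\tau|<\sqrt2$ it has a unique bounded solution, which is holomorphic in $\tau$ and linear in $(a,b)$.

For $\tau=0$ and $(a,b)=(1,-2)$ the solution is $x_n=1$, $\eta_n=\epsilon_n$. Hence neither $x_0$ nor $\eta_0$ vanishes on an open set of parameters.

\medskip
Proposition~\ref{p:nofold}, with $k=3$, now gives the first assertion, with the graph $\Gamma\cup\Lambda$.

For the second assertion, note that the entries of every product $A_u$ are polynomials in $c$. At $c=1$ all entries of the four matrices are odd, so every product has even trace. At $c=0$ the first column of every product is $(\pm1,\pm1)$. Hence, after discarding countably many values of $c$, no product has trace $1$ and no product is zero. The discarded parameters form a set of dimension at most $2$.

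Proposition~\ref{p:omega} now applies. Moreover, each affine piece of each iterate of $G$ has rank at least one, so the preimages of the zero length set $Z\cup\Lambda$ have zero area. Every other point enters $\Gamma\setminus Z$. \qed

\section{Two examples. Proof of Theorem \ref{t:E}}\label{s:E}

Put $\sat x=\max(-1,\min(x,1))$. In both examples we use the following fact: if a finite union of segments and points contains infinitely many points of a line, then one of its segments lies on that line. So this can happen for only finitely many lines.

\subsection{The set $\Lambda$ is one point}

Identify $\R^2$ with $\mathbb C$ and let $S=[-1,1]^2$. For $z=x+iy$, put $\eta=\sat y$ and
$$
\Phi(z)=\begin{cases}
\sat x+i\eta,& x\le1,\\
1+i\,(\eta-(x-1)\sgn\eta),& 1\le x\le1+|\eta|,\\
\max(0,\,2+|\eta|-x),& x\ge1+|\eta|.
\end{cases}
$$
The map $\Phi$ is piecewise affine. It is the identity on $S$, and it sends the complement of $S$ into the graph $\partial S\cup[0,1]$.

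Let $f=\zeta\Phi$ with $\zeta=3+4i$. Then $f$ has integer coefficients and bounded image, and $S$ is its only regular cell. Since $|\zeta|=5$, every orbit other than the origin leaves $S$, that is, enters $\inte D$.

The number $\zeta/\bar\zeta$ is not a root of unity. So the lines $\zeta^j\R$ are distinct, and $|\arg\zeta^n|<1/20$ for infinitely many $n$. Fix such an $n\ge2$, and let $r=5^{-n}\rho$ with $3/2\le\rho\le3$. Then $\zeta^jr\in S$ for $j<n$. The point $\zeta^nr=x+iy$ has $|y|\le3/20$ and $x\ge0.99\rho$, so $x>1+|y|$ and
$$\Phi(\zeta^nr)=\max(0,\,2+|y|-x).$$
This real number is at least $1/2>r$ for $\rho=3/2$, and it equals $0<r$ for $\rho=3$. Hence $\Phi(\zeta^nr_n)=r_n$ for some $r_n\in5^{-n}[3/2,3]$. It follows that $\zeta r_n,\zeta^2r_n,\dots,\zeta^nr_n$ is a periodic orbit of $f$.

The numbers $r_n$ are distinct. So each line $\zeta^j\R$ with $j\ge1$ contains infinitely many periodic points. An invariant set that is entered by all orbits contains all periodic points, and therefore it is not a finite graph. This proves (a).

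\subsection{The threshold is sharp}

Let $N\ge10$ be an integer, and divide $[-1,1]$ into $2N$ equal intervals. Let $g_1:\R\to\R$ be a continuous function that maps each of them affinely onto $[-1/2,1/2]$, and is constant on each component of $\R\setminus[-1,1]$. Let $g_2(y)=\sat\big(N(1/2-|y|)\big)$. Put
$$f(x,y)=(g_1(x),g_2(y)),\qquad K=[-2,2]^2 .$$
Take $|t-1|<1/10$ and $v=(v_1,v_2)$ with $|v_1|,|v_2|<1/10$. Then $K$ is a trap of $tf+v$. There are $4N$ regular cells, with matrices $\operatorname{diag}(\pm tN,\pm tN)$. So
$$\delta(tf+v)\le\frac{\log(4N)}{\log(0.9N)},$$
which is less than $1+\varepsilon$ for large $N$.

The map $tg_2+v_2$ sends each of the two intervals where it is not constant over both of them. It therefore has infinitely many periodic points, all in $[-2,2]$.

Let $x_n=(tg_1+v_1)^n(2)$. Then $|x_n|<1$ for $n\ge1$. For fixed $t$, each $x_n$ is a piecewise affine function of $v_1$, and its slopes satisfy $d_1=1$ and $d_{n+1}=1\pm tNd_n$. So $|d_n|$ is strictly increasing in $n$. Hence, for $n\neq m$, the equation $x_n=x_m$ has only finitely many solutions $v_1$. For almost every $(t,v)$ the points $x_n$ are therefore pairwise distinct.

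For such $(t,v)$, let $y$ be any periodic point of $tg_2+v_2$. The point $(2,y)$ lies in $D\cap K$, and every tail of its orbit has infinitely many points on the horizontal line of height $y$. As there are infinitely many such $y$, no finite invariant graph is entered by all these orbits. This proves (b). \qed

\section{Future research directions}

Theorems~\ref{t:A}--\ref{t:D} concern typical parameters. Example (a) shows that some exceptions are unavoidable, but that map folds. We do not know whether, for a map that does not fold and whose regular pieces expand, some finite invariant graph always captures all the orbits in a planar trap.

For $\delta\ge1$ our method gives nothing, and example (b) shows that a finite graph cannot be expected. It is natural to ask whether the conclusion of Theorem~\ref{t:C} still holds for Lebesgue almost every parameter in that range.

Finally, the threshold one comes from enclosing $f(D)$ in hyperplanes. If all collapsing cells have rank at most $r<d-1$, a count of dimensions suggests that the threshold should be $d-r$, at least for similarities.

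\end{document}
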